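# A disk theorem for nonscattering Herglotz waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Ω be a planar $C^1$ Jordan domain containing the origin, with constant refractive index $0<q\ne1$. We prove that if the Herglotz waves with a fixed nonzero density of bounded variation are nonscattering at infinitely many wave numbers, then Ω is a disk centred at the origin. Earlier finiteness theorems covered certain ellipses and certain star-shaped domains. We also prove that a $C^1$ domain with a single nonscattering wave has an analytic boundary except at finitely many points.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be the interior of a $C^1$ Jordan curve Γ, and let $q>0$, $q\neq1$, be constant. A nonzero solution $v$ of $\Delta v+k^2v=0$ in $\mathbb R^2$, with $k>0$, is *nonscattering* if there is $w\in H^2_0(\Omega)$ with
$$(\Delta+k^2q)w=k^2(1-q)v\quad\text{in }\Omega. \tag{1.1}$$
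The Herglotz wave with density φ is
$$v_{k,\phi}(x)=\int_{S^1}\phi(\omega)e^{ik\omega\cdot x}\,d\omega .$$
For a disk centred at the origin and a density consisting of one Fourier mode, $v_{k,\phi}$ is nonscattering for infinitely many $k$ (see [VX1]). The question is whether any other domain behaves in this way.

### Previous results

Finiteness of the set of nonscattering wave numbers, for a fixed nonzero $\phi\in C^1$, was known in the following cases. In all of them $0\in\Omega$.

* Vogelius and Xiao [VX2], extending [VX1], treat centred ellipses of eccentricity ε with $0<\varepsilon^2<\sqrt q/(1+\sqrt q)$. Their main theorems concern $q>1$ and $C^2$ star-shaped domains whose radius function satisfies $(\log r)''<\sqrt q/(1+\sqrt q)$, together with conditions on $r'$ and $r''$ at antipodal points.
* Xiao [X] treats ellipses with a focus at the origin, when $1/q\le1+1/\varepsilon^2$ or φ is analytic. The same paper treats $C^2$ star-shaped domains for $q<1$, under bounds on $(\log r)'$ and $(\log r)''$ and antipodal conditions.

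Hovsepyan and Vogelius [HV] and Hovsepyan [H] give necessary conditions for nonscattering at a fixed wave number for a class of analytic domains. In particular, single separated modes always scatter from noncircular ellipses [H]. For general domains there is the following regularity theorem, which we use; see also [SS1].

**Theorem CV** (Cakoni and Vogelius [CV, Theorem 2.1]). *If Γ is Lipschitz, $v$ is nonscattering, $x_0\in\Gamma$ and $v(x_0)\ne0$, then Γ is real-analytic near $x_0$.*

### New results

Put $\|\phi\|_{BV}=\|\phi\|_{L^1}+\operatorname{Var}\phi$. Let $\Theta\subset S^1$ be the open set of directions ω for which the line $\mathbb R\omega$ meets Ω. It has full measure if $0\in\overline\Omega$.

**Theorem 1.** *Let Ω be any $C^1$ Jordan domain other than a disk centred at the origin, and let $0<q\ne1$. For every $M$, there are only finitely many $k>0$ such that $v_{k,\phi}$ is nonscattering for some $\phi\ne0$ with $\|\phi\|_{BV}\le M\|\phi\|_{L^1(\Theta)}$.*

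**Corollary.** *Let $0\in\overline\Omega$. There is a nonzero $\phi\in BV(S^1)$ such that $v_{k,\phi}$ is nonscattering for infinitely many $k$ if and only if Ω is a disk centred at the origin.*

Theorem 1 contains the finiteness theorems listed above. It removes star-shapedness and all smallness, eccentricity and antipodal conditions. It also lowers the regularity of Γ and φ, and it is uniform in φ. The corollary is the nonscattering analogue of the theorem of Berenstein and Yang [BY] on Schiffer's problem. We make no claim in higher dimensions, or when $0\notin\overline\Omega$ and φ vanishes on Θ.

The proof needs to control Γ at the zeros of $v$. Let Σ be the closed set of points near which Γ is not real-analytic.

**Theorem 2.** *Suppose the $C^1$ Jordan domain Ω has one nonscattering wave. Then:*

(a) *Σ is finite.*

(b) *If a half-arc of Γ starting at $x_0$ is parametrized by $x(u)$, $0\le u<\epsilon$, where $x(\cdot)$ is nonconstant and real-analytic near $u=0$, then $x_0\notin\Sigma$.*

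In (b) we allow $x'(0)=0$. Singular points between two regular analytic arcs were excluded by Li, Hu and Yang [LHY]. For corners see [EH, SS2].

**Method.** As in [VX1, VX2], we test the nonscattering identity against oscillatory solutions. Our test functions are beams cut off after one chord. They produce an invariant measure for the billiard in Ω, carried by a curve in phase space (§4). This measure yields an arc of periodic orbits (§5). Such an arc satisfies an algebraic equation, which forces Γ to be analytic (§6). Continuing the arc around Γ gives a contradiction (§7).

The use of a leading biharmonic polynomial in §2 comes from corner scattering [EH, LHY]. The first-return construction in §5 is the usual one for interval exchanges. Apart from Theorem CV, we use only textbook results.

## 2. Proof of Theorem 2

The notation of this section is local to it. Taking real or imaginary parts, we assume that $v$ and $w$ are real. Put $\kappa=k^2q$ and $V=k^2(1-q)v$. Extended by zero, $w$ has bounded Laplacian. Hence $w\in C^{1,\alpha}(\mathbb R^2)$ for all $\alpha<1$, and $w=\nabla w=0$ on Γ. In Ω we have $(\Delta+k^2)(\Delta+\kappa)w=0$, and $w$ vanishes on no open subset.

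Near a given boundary point, use coordinates $z=x+iy$ centred there, with $\Omega=\{y>g(x)\}$ and $g(0)=g'(0)=0$. Put $\eta(x)=g(x)/x$, which tends to $0$ with $x$.

Let $Q\ne0$ be a real-analytic germ whose lowest homogeneous part, of degree $d$, is biharmonic. Put $\tilde Q(x,\eta)=x^{-d}Q(x,x\eta)$. A nonzero biharmonic polynomial is not divisible by $y^4$, as one sees from its lowest power of $y$. So if $\tilde Q=\partial_\eta\tilde Q=0$ at $(0,0)$, Weierstrass preparation gives $\tilde Q=\text{unit}\cdot F$ with
$$F=Y^2+a_0(x)\quad\text{or}\quad F=Y^3+a_1(x)Y+a_0(x),\qquad Y=\eta-\eta_0(x). \tag{2.1}$$
Here $a_0,a_1,\eta_0$ are real-analytic and vanish at $0$.

**Lemma 2.1.** *Suppose that in Ω near $0$ the function $w$ is a convergent power series in $z^{1/p}$ and $\bar z^{1/p}$, for some integer $p\geq1$. Then $0\notin\Sigma$.*

*Proof.* We first show that only integer exponents occur. Otherwise, let δ be the least degree of a term $z^\alpha\bar z^\beta$ with a noninteger exponent. Comparing coefficients in $(\Delta+\kappa)w=V$ gives $\alpha\beta=0$ for such terms of degree δ. Hence $\delta\notin\mathbb Z$ and
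$$w=Q+\operatorname{Re}(Kz^\delta)+O(|z|^{\delta+1/p}),\qquad K\ne0,$$
where $Q$ is a polynomial of degree less than δ. The expansion may be differentiated. It suffices to show that $\operatorname{Re}K=\operatorname{Re}(Ke^{i\pi\delta})=0$, since this forces $K=0$.

If $Q=0$, this follows from $w=0$ on Γ. Otherwise the lowest part of $Q$, of degree $d$, is biharmonic. Put $\sigma=\delta-d>0$. Along $\eta=\eta(x)$, the equations $w=w_y=0$ show that $\tilde Q$ and $\partial_\eta\tilde Q$ tend to zero, so (2.1) applies. More precisely, they give
$$F=(b_\pm+o(1))|x|^\sigma,\qquad F_Y=O(|x|^\sigma)\qquad(x\to0^\pm),$$
where $b_+$ and $b_-$ are nonzero multiples of $\operatorname{Re}K$ and $\operatorname{Re}(Ke^{i\pi\delta})$. Since $\sigma\notin\mathbb Z$, we get $b_\pm=0$ once we find, on each side, an analytic function equal to $F+o(|x|^\sigma)$.

In the quadratic case, $a_0=F-YF_Y/2$ is such a function. In the cubic case,
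$$a_0-2Y^3=F-YF_Y,\qquad 3Y^2=-a_1+O(|x|^\sigma).$$
If $a_1=O(|x|^\sigma)$, then $Y^3=o(|x|^\sigma)$ and $a_0$ works again. If not, then $|x|^\sigma=o(|a_1|)$, so $a_1<0$ on both sides of $0$. Thus $-a_1/3=u^2$ with $u$ analytic and $u(0)=0$. On each side $Y=\pm u+O(|x|^\sigma/|u|)$ with a fixed sign. Therefore $Y^3=\pm u^3+o(|x|^\sigma)$, and $a_0\mp2u^3$ works.

So $w$ extends analytically across $0$. Apply (2.1) to this extension. Now $F=F_Y=0$ along $\eta(x)$. Hence either $Y\equiv0$, or $F$ is cubic with $a_1\not\equiv0$ and $Y=-3a_0/(2a_1)$. In both cases $\eta(x)$ is meromorphic and bounded, so $g$ is analytic. ∎

**Proof of (b).** We may assume that the half-arc lies in $x\geq0$. Its parametrization has the form $z(u)=A(u)^p$, with $A$ biholomorphic near $0$ and $A'(0)>0$. By the Cauchy–Kovalevskaya theorem, solve
$$\Delta_uW+\kappa|z'(u)|^2W=|z'(u)|^2\,V(z(u))$$
near $0$ in the complex $u$-plane, with zero Cauchy data on the real axis. Then $W(A^{-1}(z^{1/p}))$ solves (1.1) in Ω near $0$, with zero Cauchy data on the open half-arc. By Holmgren's theorem and analytic continuation it equals $w$. Lemma 2.1 applies. ∎

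**Proof of (a).** Suppose Σ accumulates at $0$. By Theorem CV, $v=0$ on Σ. The lowest part of $v$ at $0$ is harmonic, of some degree $l\ge1$. So the zero set of $v$ near $0$ consists of $l$ regular analytic arcs with distinct tangents. One of them, γ, contains a sequence of points of $\Sigma\setminus\{0\}$ tending to $0$. It is tangent to Γ, so $\gamma=\{Y=0\}$, where now $Y=y-g_0(x)$ with $g_0$ analytic and $g_0(0)=g_0'(0)=0$.

Let $W$ be the analytic solution of $(\Delta+\kappa)W=V$ with zero Cauchy data on γ. Since $V=0$ on γ, we have $W=Y^3W_1$ with $W_1$ analytic. The lowest part of $W$ is divisible by $y^3$, so it is not harmonic. Its Laplacian is therefore the lowest part of $V$, of which $y$ is a simple factor. It follows that on Γ, as $x\to0$,
$$\nabla W=c_0Y^2x^{l-1}\big((0,1)+o(1)\big),\qquad W=Y^2x^{l-1}o(1), \tag{2.2}$$
with a real constant $c_0\neq0$.

In Ω near $0$, put $\psi=(w-W)/\cos(\sqrt\kappa\,x)$ and $f=\psi_y+i\psi_x$. Since $(\Delta+\kappa)(w-W)=0$, we have $|\bar\partial f|\le C|f|$. By the similarity principle, $f^2=e^{\chi}G$, where $G$ is holomorphic, χ is continuous on the plane, and $\chi(0)=0$. If $G\equiv0$, then $w=W$, contrary to Lemma 2.1. So $G\not\equiv0$.

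The function $G$ is continuous up to Γ. By (2.2), it maps Γ near $0$ into the closed sector $\mathcal S=\{|\arg|\le\pi/4\}\cup\{0\}$. At every $b\in\Gamma\cap\gamma$ near $0$ we have $G(z)=O(|z-b|^{3/2})$, because $f(b)=0$ and $f\in C^{3/4}$.

Since $G$ vanishes on no boundary arc, every $b\in\Gamma$ near $0$ has arbitrarily small one-sided neighbourhoods $U_b\subset\Omega$, bounded by an arc of Γ and a closed crosscut on which $G\ne0$. For small ε, the connected set $\{|\zeta|<\epsilon\}\setminus\mathcal S$ misses $G(\partial U_b)$. By the argument principle, all its points have the same finite number $N(U_b)$ of preimages in $U_b$.

If $b\in\Gamma\cap\gamma$, then $N(U_b)\ge1$. Otherwise $G$ takes values in $\mathcal S$ near $b$, so $\operatorname{Re}G$ is a positive harmonic function there. But Ω contains a sector with vertex $b$ and opening $5\pi/6$. On its bisector the maximum principle gives $\operatorname{Re}G\ge c|z-b|^{6/5}$ with $c>0$, contradicting the upper bound.

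Now fix $U_0$. Choose $N(U_0)+1$ points $b\in\Gamma\cap\gamma$ with disjoint $U_b\subset U_0$. Counting preimages gives a contradiction. ∎

## 3. Refracted rays

We turn to Theorem 1 and suppose that it fails. Then Theorem 2 applies, and Γ is not a circle about the origin. Put $n=\sqrt q$ and $\hat x=x/|x|$.

### States

Let ν be the outer unit normal, $T$ the unit tangent with $T\wedge\nu=1$, and $t$ arclength in the direction $T$. Let $\tilde\Gamma$ be the closure of $\{(x,\pm\hat x):x\in\Gamma\setminus\{0\}\}$ in $\Gamma\times S^1$. This double cover of Γ is trivial if $0\notin\Gamma$ and connected if $0\in\Gamma$. For $(x,\omega)\in\tilde\Gamma$ write
$$x=\rho\,\omega,\qquad \omega=sT+c\nu,\qquad D=q-s^2 .$$
These functions are continuous, and analytic away from Σ. We have $d\rho/dt=s$, and $s^2=1$ where $x=0$.

If an arc of Γ lies on a line, a circle or a logarithmic spiral, then Γ contains that whole curve, by Theorem 2(b) and analytic continuation. An arc with constant $s$ lies on a radial line, a circle about $0$, or a logarithmic spiral. Hence *Γ contains no segment, and $s$ is constant on no arc*. In particular, the following set is countable:
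$$Z=\Sigma\cup\{0\}\cup\{\text{zeros of }s,\ c,\ D\text{, or the curvature}\}.$$

A *state* is a triple $p=(x,\omega,\xi)$ with $(x,\omega)\in\tilde\Gamma$, $x\notin\Sigma$ and
$$\xi=sT+\zeta\nu,\qquad \zeta\in\mathbb R,\quad\zeta^2=D .$$
Thus $|\xi|=n$, and ξ is related to ω by Snell's law. We call $p$ a *departure*, *arrival* or *glancing* state according as $\zeta<0$, $\zeta>0$ or $\zeta=0$. The reflection ι replaces ζ by $-\zeta$.

Let $X$ be the analytic one-manifold obtained by desingularizing the curve $\zeta^2=D$. Explicitly, at a zero $t=0$ of $D$:

* if the order is odd, $X$ has one point, with local parameter $u$ and $t=\pm u^2$;
* if the order is even and $D\ge0$ nearby, $X$ has two points, one for each analytic branch of $\sqrt D$;
* if $D\le0$ nearby, the point is discarded.

Over a compact arc of $\tilde\Gamma$ that avoids Σ, on which $D\ge0$, and at both ends of which $D$ changes sign, $X$ is one ι-invariant circle. We call it an *oval*. Since Σ is finite, only finitely many components of $X$ are not ovals. Each end of a noncompact component projects onto a half-arc of Γ ending in Σ, and $(x,\omega,\xi)$ has a limit along that end.

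Write $\xi=n(\cos\theta,\sin\theta)$, and put
$$L=x\wedge\xi,\qquad z=x\cdot\xi,\qquad S=\rho-z .$$
The pair $\Lambda(p)=(\theta,L)$ is the oriented line through $x$ with direction ξ, and $z$ gives the position of $x$ on it. Direct computation, using $d\rho=\xi\cdot dx$, gives
$$(L,S)=\rho(\zeta-c)(s,-c),\qquad dS=L\,d\theta,\qquad q(S+z)^2=L^2+z^2 . \tag{3.1}$$
Note that $c^2-\zeta^2=1-q\ne0$. So ι multiplies $(L,S)$ by the nonzero number
$$\lambda=\frac{c+\zeta}{c-\zeta},\qquad\text{which satisfies}\qquad \lambda+\lambda^{-1}=\frac{2(1+q-2s^2)}{1-q}. \tag{3.2}$$
For $x\ne0$ we have $s^2=L^2/(L^2+S^2)$.

Glancing states occur only if $q<1$. For them $z=q\rho$ and $L^2=q(1-q)\rho^2$. So the base point of a glancing state is determined by its oriented line and the sign of ρ.

### Families of lines

The map Λ is an immersion where $\zeta\neq0$, because there the line is transversal to Γ. By Puiseux's theorem, a nonconstant analytic germ of a path of lines factors through a *primitive* germ, meaning one with injective complexification. The primitive germ is unique up to reparametrization.

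Let $\mathcal Y$ be the set of primitive germs modulo reparametrization. The primitive parametrizations serve as charts and make $\mathcal Y$ a Hausdorff analytic one-manifold, with uncountably many components. The map Λ lifts to
$$\hat\Lambda:X\to\mathcal Y,$$
which locally has the form $u\mapsto u^j$. A point where $j$ is even is a *fold*. Elsewhere $\hat\Lambda$ is a local homeomorphism.

**Lemma 3.1.** *Let $p(u),p'(u)$, $0\le u<\epsilon$, be injective continuous paths in $X$, analytic for $u>0$, with $\Lambda(p(u))=\Lambda(p'(u))$. Suppose they have the same base point at $u=0$, and $p(u)\ne p'(u)$ for $u>0$. Then $p(0)=p'(0)$, this point lies over a zero of $D$ of even order, and $S(p(u))=S(p'(u))$.*

*Proof.* For small $u>0$ we have $s\zeta\ne0$, so these states are determined by $(x,\xi)$. Their base points therefore differ. Two intersections of the line with Γ merge as $u\to0$, so the limiting line is tangent.

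Both limit states are then glancing, with the same $s\ne0$ and hence the same ω and $S$. By $dS=L\,d\theta$, the values of $S$ agree for all $u$. Hence so do the values of $D$. Thus $D$ is not monotone, and its zero has even order.

The two base points are exchanged by the local analytic involution $\jmath\neq\mathrm{id}$ of Γ that preserves $D$. The common line is the secant through $x$ and $\jmath(x)$, whose direction is analytic in $x$. So ξ is parallel to this secant along the whole local branch of $X$ through $p(0)$, and likewise along the branch through $p'(0)$. Only one of the two branches can have this property. ∎

**Lemma 3.2.**

(a) *Distinct non-fold points with the same image under $\hat\Lambda$ have different values of $z$.*

(b) *There are finitely many folds, and none lies on an oval.*

(c) *$\hat\Lambda$ is proper on each component of $X$.*

*Proof.* (a) If the values of $z$ agreed, Lemma 3.1 applied to the two local inverses of $\hat\Lambda$ would show that the points coincide.

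(b) By Lemma 3.1, a fold lies over a zero of $D$ of even order. It pairs states over the two adjacent components $I_1,I_2$ of $\{D>0,\ x\notin\Sigma\}$. Paired states have the same line and the same $S$, hence the same $D$. Since Λ is an immersion over $I_1$ and $I_2$, the pairing continues analytically and monotonically as long as both points stay in these arcs.

Suppose neither arc ends in Σ. Since the values of $D$ agree, the two points reach the far ends together. The limit states are glancing, with the same line and the same sign of ρ. So they have the same base point, and $\overline{I_1\cup I_2}$ covers Γ.

Thus either $D\ge0$ on all of Γ with at most two zeros, or one of $I_1,I_2$ ends in Σ. Both assertions follow.

(c) Consider an end of a noncompact component. By (b), $\hat\Lambda$ is monotone near it. It cannot wind infinitely often around a closed component of $\mathcal Y$, because the lines Λ converge. So it either leaves every compact set or converges in $\mathcal Y$.

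Suppose it converges, and let $u$ be a primitive parameter at the limit, positive along the end. Then θ, $L$ and $S=\int L\,d\theta$ are analytic at $u=0$. The last equation in (3.1) is quadratic in $z$ with leading coefficient $q-1$. So $z$, and hence $x$, is analytic in $\sqrt u$. This contradicts Theorem 2(b). ∎

By (a), whenever $\hat\Lambda$ restricts to a finite covering of a connected open subset of $\mathcal Y$, *that covering is trivial and its sheets are strictly ordered by $z$*.

## 4. The high-frequency limit

A nonscattering wave gives a nonzero $w\in H_0^2(\Omega)$ with $(\Delta+k^2)(\Delta+k^2q)w=0$. This problem is Fredholm, analytic in $k$, and invertible at $k=0$. So only finitely many such $k$ lie in any bounded set.

We therefore have nonscattering waves $v_{k_j,\phi_j}$ with
$$k_j\to\infty,\qquad \|\phi_j\|_{L^1(\Theta)}=1,\qquad\|\phi_j\|_{BV}\le M.$$
By Helly's theorem we may assume that $\phi_j\to\phi\in BV$ pointwise and boundedly, and that the measures $|d\phi_j|$ converge weakly. Then $\|\phi\|_{L^1(\Theta)}=1$.

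Define a measure on $X$, carried by the departure states, by
$$dm=|x|\,s^2\,|\phi(\omega)|^2\,\frac{dt}{|\zeta|}.$$
It has no atoms, and $\int|\zeta|\,dm<\infty$. The *chord* of a departure state is the maximal segment in $\overline\Omega$ issuing from $x$ in the direction ξ.

**Proposition 4.1.** *The support of $m$ has nonempty interior. Moreover, there are a set $X_0$ of departure states of full $m$-measure and an $m$-preserving bijection $\beta:X_0\to X_0$ with the following property. For $p\in X_0$, the chord of $p$ ends at the base point of $\beta p$, and $\hat\Lambda(\iota\beta p)=\hat\Lambda(p)$.*

*Proof.* Write $h=1/k_j$, $v=(2\pi h)^{-1/2}v_{k_j,\phi_j}$ and $P=h^2\Delta+q$.

**Step 1: the incident wave.** Van der Corput's lemma gives
$$|v_{k,\psi}(x)|\le C\|\psi\|_{BV}(k|x|)^{-1/2}. \tag{4.1}$$
If ψ vanishes near $\pm\hat x$, one integration by parts improves this to $O(\|\psi\|_{BV}/k)$, locally uniformly in $x\ne0$.

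Suppose $\pm\hat x$ are not atoms of $\lim|d\phi_j|$. This holds for almost every $x\in\Gamma$, since each line meets Γ in a countable set. With narrow cutoffs $\chi_\pm$ equal to $1$ near $\pm\hat x$, write $\phi_j$ as the sum of
$$\sum_\pm\phi(\pm\hat x)\chi_\pm,\qquad \sum_\pm\big(\phi_j-\phi(\pm\hat x)\big)\chi_\pm,$$
and a term vanishing near $\pm\hat x$. The second term has arbitrarily small $BV$ norm when the cutoffs are narrow and $j$ is large. Stationary phase for the first term then gives, boundedly and almost everywhere on Γ,
$$(x^\perp\!\cdot\nu)\,v=\sum_{\omega=\pm\hat x}A(x,\omega)e^{i\,x\cdot\omega/h}+o(1),\qquad |A|^2=|x|s^2|\phi(\omega)|^2, \tag{4.2}$$
where $A$ is independent of $h$.

**Step 2: a boundary identity.** Let $\partial=x^\perp\!\cdot\nabla$, which commutes with Δ. We have $\partial v=(2\pi h)^{-1/2}\int e^{i\omega\cdot x/h}\,d\phi_j$. Hence $|\partial v|+|h\nabla\partial v|\le Ch^{-1/2}$.

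The solution $w$ of (1.1) satisfies $\|w\|_{L^2}=O(h^{-2})$. This follows from (4.1), Poincaré's inequality and Rellich's identity
$$\|\nabla w\|_{L^2}^2=-\operatorname{Re}\int_\Omega\big((\Delta+k_j^2q)w\big)\,(x\cdot\nabla\bar w+\bar w).$$

Let $f=f_h$ be smooth, with $Pf=O(h^\infty)$ in $C^1(\overline\Omega)$. Then $(1-q)\int_\Omega v\,\partial f=\int_\Omega w\,\partial Pf=O(h^\infty)$. The divergence theorem and Green's formula give
$$\int_\Omega v\,\partial f=\int_\Gamma(x^\perp\!\cdot\nu)vf-\int_\Omega(\partial v)f,$$
$$(q-1)\int_\Omega(\partial v)f=\int_\Omega(\partial v)Pf-h^2\int_\Gamma\big((\partial v)\,\partial_\nu f-f\,\partial_\nu\partial v\big).$$
Consequently,
$$\int_\Gamma(x^\perp\!\cdot\nu)\,vf\to0\qquad\text{provided}\qquad h^{1/2}\int_\Gamma(|f|+|h\nabla f|)\to0. \tag{4.3}$$

**Step 3: the region $D<0$.** Let $b$ be smooth and supported in a short analytic arc of $\tilde\Gamma$ on which $D<0$. Let $d$ denote distance to Γ. The standard evanescent WKB construction uses a phase
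$$\Phi=\rho-i\,d\sqrt{-D}+O(d^2)$$
and solves the eikonal and transport equations to infinite order in $d$. It gives a function $f$, equal to $e^{-i\Phi/h}$ times an amplitude, such that $Pf=O(h^\infty)$, $|f|+|h\nabla f|$ is bounded, and $f|_\Gamma=be^{-i\rho/h}$.

Since $d\rho/dt=s\ne0$, (4.2), (4.3) and the Riemann–Lebesgue lemma give $\int Ab\,dt=0$. Thus $A=0$ almost everywhere on $\{D<0\}$.

On the other hand, the $BV$ function φ is bounded away from zero on some open arc of Θ. So $A\ne0$ almost everywhere on some arc of $\tilde\Gamma$. There $D\geq0$, and hence $\operatorname{supp}m$ has interior points.

**Step 4: generic rays.** Take an arc of departure states, parametrized by $t$. Put
$$y(t,\ell)=x(t)+\ell\,\xi(t)/n,\qquad J=\det(\partial_ty,\partial_\ell y).$$
The function $J$ is affine in ℓ, and $|J(t,0)|=|\zeta|/n\ne0$. Call a point of a line *focal* if $J=0$ there. Call a point common to all the lines a *focus*. For all but countably many $t_0$, the following hold.

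1. The line with parameter $t_0$ meets $Z$ at most in a focus. If a focus lies on Γ, the line is transversal to Γ there.
2. No transversal intersection of this line with Γ, other than a focus, is focal.
3. Either $\theta'(t_0)\ne0$, or θ is constant.

Properties 1 and 3 follow from analyticity. For 2, note that the focal points trace analytic curves whose velocity is parallel to the line. Unless such a curve reduces to a focus, its stationary points and its transversal crossings of Γ are isolated.

Fix such a $t_0$. By 1, the curvature of Γ is nonzero at any tangential contact, so the chord cannot end at one. Hence the chord has transversal ends. In between it has at most finitely many contacts with Γ, all tangential and outside $Z$.

**Step 5: beams.** Let $b$ be smooth and supported close to $t_0$. If $\theta'(t_0)\ne0$, put
$$f(y)=\Big(\frac n{2\pi h}\Big)^{1/2}\int b(t)\,|\theta'(t)J(t,0)|^{1/2}\,e^{-i[\rho(t)+\xi(t)\cdot(y-x(t))]/h}\,dt .$$
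Then $Pf=0$. The phase is stationary at $t$ exactly when $y=y(t,\ell)$ for some ℓ, and its second derivative then has modulus $n|\theta'J(t,\ell)|$. So $f$ and its derivatives are $O(h^\infty)$ away from the lines with $t\in\operatorname{supp}b$. Near a nonfocal point of the line $t_0$,
$$f(y(t,\ell))=\epsilon\,b(t)\left|\frac{J(t,0)}{J(t,\ell)}\right|^{1/2}e^{-i(\rho(t)+n\ell)/h}+O(h), \tag{4.4}$$
with a constant $|\epsilon|=1$.

If θ is constant, there are no focal points. The ordinary WKB series along the parallel lines then gives $f$ satisfying (4.4), supported on these lines, with $Pf=O(h^\infty)$.

In both cases $h^{1/2}(|f|+|h\nabla f|)$ is bounded, and it tends to zero at every point other than a focus.

Choose a cutoff χ equal to $1$ near the chord, such that $\operatorname{supp}\nabla\chi\cap\overline\Omega$ misses the line $t_0$. This is possible because both ends are transversal. If $\operatorname{supp}b$ is small, (4.3) applies to $\chi f$. Only neighbourhoods of the points where the chord meets Γ contribute, and we treat them in turn.

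*The initial point* contributes $\epsilon\int Ab\,dt+o(1)$, by (4.2) and (4.4).

*A tangential contact $x_*$* contributes $o(1)$. Indeed, $|\xi(t_0)\cdot T|=n\ne|\hat x_*\cdot T|$ there. Split $\phi_j$ into a part supported near $\pm\hat x_*$ and a part vanishing near $\pm\hat x_*$. For the first part, the phase derivative $(\omega-\xi)\cdot T$ along Γ does not vanish, so integration by parts along Γ gives $O(h^\infty)$. The second part contributes $O(h^{1/2})$ to $v$ near $x_*$, and $h^{1/2}\int_\Gamma|f|\to0$.

*A far end at a focus $y_*$* contributes $o(1)$ by dominated convergence. In this case $f$ is a Herglotz wave centred at $y_*$, so $|f(y)|\le C|y-y_*|^{-1/2}$ by (4.1). By transversality, $f\to0$ at the other nearby points of Γ.

*Any other far end* moves analytically with $t$. Denote it by $x_1(t)=y(t,\ell(t))$, and use the subscript $1$ for quantities there. We have $|J(t,\ell(t))|=|\xi\cdot\nu_1|\,|dt_1/dt|/n\ne0$. Up to $o(1)$, the contribution is
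$$\epsilon'\sum_{\omega_1=\pm\hat x_1}\int A(x_1,\omega_1)\,b\,\left|\frac{\zeta}{\xi\cdot\nu_1}\,\frac{dt_1}{dt}\right|^{1/2}e^{-iC/h}\,dt,\qquad C=\rho-\rho_1+n\ell .$$
A term with nonconstant $C$ tends to zero, since $C$ is analytic. Also $dC=(\xi-\omega_1)\cdot T_1\,dt_1$. So $C$ is constant for at most one choice of $\omega_1$, and in that case $p_1(t)=(x_1,\omega_1,\xi)$ is an arrival state for all $t$ near $t_0$.

Pass to a subsequence along which the corresponding constant $e^{-iC/h}$ converges. Since $b$ is arbitrary, we obtain an alternative near $t_0$. Either $A=0$ almost everywhere, or the arrival states $p_1(t)$ exist and
$$|A|^2\,\frac{|dt|}{|\zeta|}=|A_1|^2\,\frac{|dt_1|}{|\zeta_1|}. \tag{4.5}$$

For generic $p\in\operatorname{supp}m$ the second case holds, and we set $\beta p=\iota p_1$. On nearby states of this kind, β agrees with the local map $p(t)\mapsto\iota p_1(t)$. Indeed, their chords cannot end in an arrival state near a tangential contact, where $|\xi\cdot T|\ne|s|$.

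So β preserves $m$, by (4.5). It is injective, because an arrival state determines its chord. The same argument, applied to arrival states with $\ell\le0$, shows that the image of β has full measure. Removing an invariant null set gives $X_0$. ∎

## 5. An arc of periodic orbits

**Proposition 5.1.** *There are nonconstant analytic arcs of departure states $p_i(t)$, $i\in\mathbb Z/N$, with $\Lambda(p_i)=\Lambda(\iota p_{i+1})$, $L_i\ne0$, $c_i\ne0$, and*
$$x_{i+1}=x_i+\ell_i\,\xi_i/n,\qquad\ell_i>0 .$$

For consecutive states of any billiard orbit in $X$, put
$$C_i=S(p_i)-S(\iota p_{i+1})=\rho_i-\rho_{i+1}+n\ell_i . \tag{5.1}$$
By $dS=L\,d\theta$, this number is constant along analytic families. Where $L\ne0$, put $\tau=S/L=-c/s$, which is ι-invariant. Then
$$\tau_{i+1}=\tau_i-C_i/L_i,\qquad L_i=\lambda_{i+1}L_{i+1}. \tag{5.2}$$

*Proof of Proposition 5.1.*

**Step 1: $X_0$ meets no oval.** By Lemma 3.2(b), an oval covers a closed component $Y$ of $\mathcal Y$. By Lemma 3.2(c), every component of $X$ over $Y$ is compact. Since $D$ changes sign, each is an oval.

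There are finitely many ovals over $Y$. Otherwise a sequence of them would shrink to a point with $D=0$, and their lines would converge to a single line. This is impossible, since each carries all the lines of $Y$.

These ovals are thus strictly ordered by $z$. A chord leads from one of them to a later one, and ι preserves each. An infinite β-orbit is therefore impossible.

**Step 2: a piecewise continuous extension of β.** Let $X_1$ be the union of the finitely many components that are not ovals. Let $F\subset X_1$ consist of the points having the same image under $\hat\Lambda$ as some fold. By Lemma 3.2, $F$ is finite.

Call the finitely many components of $X_1\setminus F$ *sheets*. On $X_1\setminus F$, the map $\hat\Lambda$ is a proper local homeomorphism into $\mathcal Y\setminus\hat\Lambda(F)$. So each sheet maps homeomorphically onto a component of $\mathcal Y\setminus\hat\Lambda(F)$, and the sheets over that component are ordered by $z$.

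On every sheet that is not last in its order, define $B$ by passing to the next sheet and then applying ι. The map $B$ is an injective local homeomorphism. By properness it has one-sided limits in $X_1$ at the points of $F$ bounding its domain.

A chord can skip a sheet only at a tangential contact, that is, at a glancing state. There are countably many of these. After removing countably many orbits from $X_0$, we therefore have $B=\beta$ and $L\ne0$ on $X_0$.

It follows that $B$ preserves $m$. If $U$ is the interior of $\operatorname{supp}m$, then $B$ is defined on $U\setminus F$ and maps it into $U$. Also, the number (5.1) is constant on each sheet, so it takes finitely many values on $X_0$.

**Step 3: recurrence.** We claim that $\sum_{i\ge0}|\zeta_i|=\infty$ along every orbit in $X_0$. Suppose not; then $q<1$. Since $|\xi_{i+1}-\xi_i|=2|\zeta_{i+1}|$, the directions converge. As Ω is bounded, $\sum\ell_i<\infty$ and $x_i$ converges. The numbers $s_i=\xi_i\cdot T_i$ converge to $\pm n$, so $\omega_i$ and $\rho_i$ converge too.

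Thus $C_i\to0$, and by Step 2, $C_i=0$ for large $i$. By (5.2), $\tau_i$ is eventually constant. Hence so is $|\zeta_i|>0$, a contradiction.

For a wandering set $W\subset X_0$ we have
$$\int_W\sum_{i\ge0}|\zeta\circ\beta^i|\,dm\le\int|\zeta|\,dm<\infty .$$
So wandering sets are null, and β is recurrent.

**Step 4: a finite tower.** Choose a compact arc $I\subset U\setminus F$ on which $\zeta<0$ and $L\ne0$. Cut $I$ at the interior points whose forward orbit hits $F\cup\partial I$ before returning to the interior of $I$. By injectivity, each point of $F\cup\partial I$ accounts for at most one cut. We obtain finitely many open arcs $I_l$.

The iterates of $I_l$ remain arcs disjoint from $I$ until one of them, $B^{N_l}I_l$, lies inside $I$. This happens by recurrence. The arcs $B^{N_l}I_l$ are disjoint and have total measure $m(I)<\infty$. So they cover $I$ up to a finite set.

Let $K$ be the union of the closures of the arcs $B^jI_l$, $0\le j<N_l$. It is compact, by the existence of one-sided limits.

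A *half-point* is a point of $K$ together with a side on which it has a punctured one-sided neighbourhood inside one of these arcs. The map $B$ permutes the half-points. Every orbit visits the half-points of $I$ infinitely often in both time directions.

An orbit of half-points is a limit of orbits in $X_0$. It therefore traces a polygonal path in $\overline\Omega$, possibly with edges of length zero. We have $L\ne0$ all along it, by (3.2).

At a glancing vertex the direction does not change. So after a nonglancing vertex, the next nonglancing vertex is the first point where the ray meets Γ transversally. The state there is determined by $(x,\xi)$, since $s\neq0$. Consequently, *the two half-points at an interior point of $I$ have the same sequence of nonglancing states.*

**Step 5: an extremal orbit.** Let $\mathfrak a$ be a half-point at which $|x|$ attains its maximum on $K$. Since $|x|^2$ is strictly convex on segments, $\mathfrak a$ is not interior to a straight piece of its path. So it is nonglancing. There $d|x|/dt=\pm s\ne0$, so $\mathfrak a$ is the only half-point at its state.

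Suppose the backward orbit of $\mathfrak a$ contains a half-point at an interior point of $I$. By Step 4, both half-points at that point reach $\mathfrak a$, after the same number of nonglancing vertices. This contradicts injectivity.

Hence the backward orbit visits the two end half-points of $I$ infinitely often. One of them is therefore fixed by some $B^N$. On a one-sided neighbourhood of it, $B^N$ is monotone and preserves a finite measure of full support. So $B^N$ is the identity there. A subarc whose first $N$ iterates avoid $F$ and the zeros of $\zeta$ and $c$ gives the required family. ∎

For this family the $C_i$ are constants, and
$$\sum_iC_i=n\sum_i\ell_i>0. \tag{5.3}$$

## 6. The boundary is analytic

**Lemma 6.1.** *There is a polynomial $Q\ne0$ such that $Q(\rho,s)=0$ on an arc of $\tilde\Gamma$.*

*Proof.* Put $y_i=1/L_i$. By (3.2) and (5.2),
$$\tau_{i+1}=\tau_i-C_iy_i,\qquad y_{i+1}=\lambda_{i+1}y_i,\qquad \lambda_i+\lambda_i^{-1}=R(\tau_i),$$
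where
$$R(\tau)=\frac2{1-q}\Big(1+q-\frac2{1+\tau^2}\Big).$$
On our family $\lambda_i\ne\pm1$, because $c_i\zeta_i\ne0$. Keep the $C_i$ fixed. Near a point of the family, the recursion then defines $\lambda_1,\dots,\lambda_{N-1}$ as analytic algebraic functions of two independent variables $(\tau_0,y_0)$. Since $\tau_N=\tau_0$ on the family, the algebraic function
$$G(\tau_0,y_0)=\sum_{i=0}^{N-1}C_i\,\lambda_1\cdots\lambda_i$$
vanishes on it.

We claim that $G\not\equiv0$. Consider the finitely many Laurent polynomials $\sum_iC_i\mu^{m_i}$ with integers $|m_i|\le N$. None is identically zero, since by (5.3) each is positive at $\mu=1$. Fix a real $\tau_0$ in the domain of $G$ for which a root μ of $\mu+\mu^{-1}=R(\tau_0)$ differs from $\pm1$ and from all their zeros.

Continue the algebraic functions of $y_0$ along a complex path to $0$ that avoids their finitely many singularities. By induction on $i$, we get $y_i\to0$, $\tau_i\to\tau_0$ and $\lambda_i\to\mu^{\pm1}$. So $G$ tends to a nonzero number, which proves the claim.

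Finally, $(\tau,1/L)$ is an algebraic function of $(\rho,s)$ with nonzero Jacobian, by (3.1). So $G$ is a nonzero algebraic function of $(\rho,s)$. Take $Q$ to be the constant term of its minimal polynomial, with denominators cleared. ∎

**Lemma 6.2.** *Σ is empty.*

*Proof.* Suppose not. By analyticity, the relation $Q(\rho,s)=0$ persists along $\tilde\Gamma$ up to a point over some $x_*\in\Sigma$. There $(\rho,s)$ has a limit. Near this limit, $\{Q=0\}$ is a finite union of half-branches with analytic parametrizations $(\rho(u),s(u))$, $u\ge0$.

The function $s$ is constant on no arc of $\tilde\Gamma$. So $s\neq0$ on each small punctured half-branch that our path visits. Since $d\rho/dt=s$, the function ρ is strictly monotone during such a visit. The path therefore cannot leave the limit point and return to it within a small neighbourhood. Hence it eventually stays on one punctured half-branch.

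After replacing $u$ by $u^2$, the function $c=\pm\sqrt{1-s^2}$ is also analytic in $u$. The polar angle γ of ω satisfies $d\gamma/dt=\pm c/\rho$. So
$$\frac{d\gamma}{du}=\pm\frac{c(u)\,\rho'(u)}{\rho(u)\,s(u)}$$
is meromorphic at $0$. It has no pole there, because γ has a finite limit. Thus $x=\rho\omega$ is analytic in $u$, contrary to Theorem 2(b). ∎

## 7. End of the proof of Theorem 1

### The case $q>1$

There are no glancing states and no folds. The sheets are the components of $X$, and the departure states form a copy of $\tilde\Gamma$. Let $\mathcal C$ be the union of the components containing the $p_i$. Then $B$ is an analytic diffeomorphism of $\mathcal C$, and $B^N=\mathrm{id}$ by analyticity.

Let ψ be the polar angle of $-\nu$. Write the direction of a departure state $p$ as $\psi+\alpha$ with $|\alpha|<\pi/2$. The direction of $\iota p$ is then $\psi+\pi-\alpha$. Hence
$$\psi(Bp)\equiv\psi(p)+\pi+\alpha(p)+\alpha(Bp)\pmod{2\pi}. \tag{7.1}$$
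Since ψ has degree one on Γ, the map $B$ preserves the orientation inherited from Γ. We show that $B^2=\mathrm{id}$.

*Suppose $0\notin\Gamma$.* Then $\mathcal C$ consists of one or two copies of Γ, each preserved by $B^2$. Lift ψ to the universal cover of one copy. By (7.1), $B^2$ has a lift $g$ satisfying
$$\psi\circ g-\psi=\alpha+2\,\alpha\circ B+\alpha\circ B^2 .$$
At a point where $|x|$ is maximal we have $L=0$. By (3.2), $L=0$ along its whole orbit, and so $s=\alpha=0$ along that orbit. Thus ψ is constant on the corresponding $g$-orbit, which is therefore bounded. The deck translation $g^N$ must then be the identity. An increasing map of finite order is the identity, so $B^2=\mathrm{id}$.

*Suppose $0\in\Gamma$.* Then $\mathcal C\cong\tilde\Gamma$ is one circle. Let σ be its deck involution $\omega\mapsto-\omega$, which preserves orientation. The line $\Lambda(\sigma p)$ is $\Lambda(\iota p)$ reversed. Reversing the identity $\Lambda(p)=\Lambda(\iota Bp)$ gives
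$$\Lambda(\iota\sigma p)=\Lambda(\sigma Bp)\quad\text{for all }p\in\mathcal C.$$
The arrival states form a single sheet, on which $\hat\Lambda$ is injective. Hence $B\sigma B=\sigma$. So $B$ and σ generate a finite group of orientation-preserving circle homeomorphisms. Such a group is cyclic, and so $B^2=\mathrm{id}$.

A billiard orbit of period two meets Γ normally, so it has $s=0$. This contradicts $L_i\ne0$.

### The case $q<1$

By Step 1 of §5, some component of $X$ is not an oval. Since Σ is empty, this forces $D\ge0$ on all of Γ. Hence $0\notin\Gamma$, and $c$ never vanishes. So Γ is a radial graph $r=r(\gamma)$ about the origin, with
$$|(\log r)'|=|s/c|\le n/\sqrt{1-q}. \tag{7.2}$$

Parametrize the periodic family by the arclength $t$ of $x_0$. Continue it analytically, with $\Lambda(p_i)=\Lambda(\iota p_{i+1})$, for as long as all $\zeta_i<0$ and all $L_i\ne0$. This stops at a finite time $t_*$, because $s$ vanishes somewhere on Γ.

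The lengths $\ell_i$ stay positive, since one vector cannot point both inward and outward at the same point. Their sum is a positive constant, by (5.3). A line meets the analytic curve Γ in finitely many points. So, by induction on $i$, all the triples $p_i(t)$ converge as $t\to t_*$.

*No limit state is glancing.* Suppose the limit of $p_i$ is glancing, with $\rho_i>0$. Then $\xi_i\cdot\hat x_i=q$. Along its forward ray, $d\log|x|/|d\gamma|$ increases strictly from the value $n/\sqrt{1-q}$. By (7.2), this ray never meets Γ again. So $\ell_i\to0$, and $p_{i+1}$ has the same limit triple as $p_i$. By induction all the lengths tend to zero, contradicting (5.3). If $\rho_i<0$, the same argument applies to the backward ray.

The family therefore continues analytically through $t_*$, by the implicit function theorem, and all $\ell_i(t_*)>0$. By the choice of $t_*$ and (5.2), all $L_i(t_*)=0$.

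For $t<t_*$ all the $L_i$ have the same sign, since $\lambda=(c+\zeta)^2/(1-q)>0$. So the $N$ chords subtend angles in $(0,\pi)$ at the origin, all in the same sense. The sum of these angles is a multiple of $2\pi$. It is therefore a constant, and it is less than $N\pi$.

At $t_*$, each chord joins two distinct points of the radial graph Γ on a line through the origin. So each angle tends to π, and the sum tends to $N\pi$. This contradiction proves Theorem 1. ∎

The corollary follows from Theorem 1 and the example of the centred disk.
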